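# A short proof of the boundary extension theorem for the central hyperbolic component

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao, Wang and Yin determined the boundary divisors to which Milnor's parametrization of the central hyperbolic component extends. We give a shorter proof of their full theorem. It uses no local connectivity, limb decompositions, Fatou trees, laminations or parabolic implosion.

## 1. Introduction

Fix $d\ge3$. Let $\mathcal H$ be the hyperbolic component containing $z^d$ in the space of polynomials $a_1z+\dots+a_{d-1}z^{d-1}+z^d$. Let $\mathcal B_d$ be the space of Blaschke products $z\beta_{a_1}\cdots\beta_{a_{d-1}}$ with $a_k\in\mathbb D$, where

$$\beta_a(z)=\frac{1-\bar a}{1-a}\,\frac{z-a}{1-\bar az}=1-\frac{(1-|a|^2)(1-z)}{(1-a)(1-\bar az)}.\tag{1}$$

For $f\in\mathcal H$, let $\varphi_f:\overline{\mathbb D}\to K(f)$ be the Riemann map that fixes $0$ and sends $1$ to the landing point of the external ray of angle $0$. Milnor [M2] showed that $f\mapsto\varphi_f^{-1}f\varphi_f$ is a homeomorphism $\mathcal H\to\mathcal B_d$. Call its inverse $\Phi$.

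Compactify $\mathcal B_d$ by letting the unordered zeros $a_k$ range over $\overline{\mathbb D}$. A boundary point is a pair $D=(B,S)$, where $B\in\mathcal B_e$, $1\le e<d$, and $S$ is an effective divisor of degree $d-e$ on $\mathbb T=\partial\mathbb D$. We also write $S$ for its support.

The point $D$ is *regular* if $e\ge2$ and *singular* if $e=1$. The divisor $S$ is *simple* if all its multiplicities are $1$. A *dynamical relation* is an equality $B^l(q)=q'$ with $l\ge1$ and distinct $q,q'\in S$.

**Theorem 1** (Cao–Wang–Yin [CWY2]). *The map $\Phi$ extends continuously to $D=(B,S)$ if and only if $S$ is simple, $1\notin S$, and either*

- **(R)** *$D$ is regular and has no dynamical relation, or*
- **(S)** *$D$ is singular.*

*On the divisors of type (R), the extension is a homeomorphism onto its image. On those of type (S), it is constant, equal to $f_*(z)=z+z^d$.*

### Previous work

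Faught and Roesch proved that the slice of $\mathcal H$ by the family $az^{d-1}+z^d$ is a Jordan domain [R]. Gao, Wang and Wang [GWW] extended $\Phi$ to a set of divisors whose images are Misiurewicz maps.

The only proof of Theorem 1 that I know of is in [CWY2]. It rests on the Roesch–Yin theorem [RY] and on three theorems of the companion paper [CWY1]: local connectivity of the boundary Julia sets, their description by Fatou trees, and their topological rigidity. It then extends Heins's parametrization to the boundary, computes laminations and assembles a topological conjugacy. The singular case appeals to the shape of filled Julia sets under parabolic implosion.

### What is new

We use none of those results. They are replaced by three arguments.

1. A polynomial has only finitely many parabolic cycles. From this we deduce that $\varphi_f^{-1}(z)$ extends continuously in both variables (§3). The homeomorphism statement and necessity then take a few lines each (§4).
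2. In the singular case, a Dirichlet-integral estimate forces all $d-1$ fixed rays to approach $0$ (§5).
3. In the regular case, the possible limits form a continuum. Connectedness gives them the same combinatorics, with nothing to compute. One holomorphic motion then handles all parabolic cycles (§6).

Besides classical results, we quote one substantial theorem: the general Kozlovski–van Strien theorem on complex box mappings, stated in §6.1. It is needed only for divisors of type (R) with a non-periodic point in $S$. The puzzle estimates behind it also underlie [RY].

The cluster sets $I(D)$ come from [CWY2]. So do the ideas for telling limits apart in §4, and Step 3 of §5 adapts a polynomial-like argument from that paper. Inducing a box mapping and moving a puzzle holomorphically are standard techniques; see [H, CDKvS, DY].

## 2. Preliminaries

We use the basic theory in [M1] and the straightening theorem [DH]. We also use the stability of external rays landing at repelling cycles, and at their non-critical preimages [GM, Appendix B]. When $|f'(0)|<1$, we write $U_f$ for the immediate basin of $0$. We write $\mathbb D_r=\{|z|<r\}$.

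Let $I(D)$ be the set of limits of $\Phi(B_n)$ over sequences $B_n\to D$. It is a continuum, because $\overline{\mathcal H}$ is compact and $D$ has arbitrarily small neighbourhoods meeting $\mathcal B_d$ in connected sets. The map $\Phi$ extends to $D$ exactly when $I(D)$ is a point. A diagonal argument gives

$$D_n\to D,\quad f_n\in I(D_n),\quad f_n\to f\quad\Longrightarrow\quad f\in I(D).\tag{2}$$

Hence the extension is continuous on its whole domain.

Suppose $B_n\to(B,S)$. Along a subsequence, $B_n\to\zeta B$ locally uniformly off $S$, for some $\zeta\in\mathbb T$. By (1), $\zeta=1$ if $1\notin S$. A limit $f$ of $\Phi(B_n)$ has $f'(0)=\zeta B'(0)$. So $|f'(0)|<1$ exactly when $D$ is regular.

**Lemma 2.** *Let $B_n\to(B,S)$, with $S$ simple and $1\notin S$. Let $a_n\to q\in S$ be a zero of $B_n$, and put $\delta_n=1-|a_n|^2$. Exactly one critical point $c_n\in\mathbb D$ of $B_n$ tends to $q$. Moreover, $1-|c_n|\asymp\sqrt{\delta_n}$, and $\beta_{a_n}=1+O(\sqrt{\delta_n})$ on $\{|z|\le|c_n|\}$.*

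*Proof.* Put $z=a_n(1-\sqrt{\delta_n}\,w)$. Locally uniformly in $w\neq0$,

$$\frac{zB_n'(z)}{B_n(z)}=|B'(q)|+o(1)+\frac{z\delta_n}{(z-a_n)(1-\bar a_nz)}\longrightarrow|B'(q)|-\frac1{w^2}.$$

Hurwitz's theorem gives $c_n$. Together with the $e-1$ critical points that tend to those of $B$, these account for all $d-1$ critical points in $\mathbb D$. The last assertion follows from (1). ∎

Since $|B_n(z)|\le|z|$ in $\mathbb D$, we can iterate. If $q,\dots,B^{k-1}(q)$ avoid $S\setminus\{q\}$, then

$$z_n\to q,\quad|z_n|\le|c_n|\quad\Longrightarrow\quad B_n^k(z_n)\to B^k(q).\tag{3}$$

**Lemma 3.** *Let $f\in\overline{\mathcal H}$. Every finite cycle other than $\{0\}$ is repelling or has multiplier $1$. Exactly one external ray lands at each repelling periodic point.*

*Proof.* Take $f_n\to f$ with $f_n\in\mathcal H$. A cycle other than $\{0\}$, of period $p$ and multiplier $\lambda\ne1$, continues to a repelling cycle of $f_n$. Since $J(f_n)$ is a Jordan curve, each point of that cycle has a single ray, which is fixed by $f_n^p$. The Pommerenke–Levin–Yoccoz inequality [H] gives

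$$|\log\lambda_n|^2\le2p\log d\cdot\log|\lambda_n|$$

for some logarithm of its multiplier $\lambda_n$. As $\lambda\neq1$, this forces $|\lambda|>1$.

At least one ray lands at a repelling periodic point of $f$. Two such rays would still land together for $f_n$, which is impossible. ∎

## 3. The inverse Riemann map extends

Let $\mathcal K$ be the set of pairs $(f,z)$ with $|f'(0)|<1$ that are limits of pairs $(f_n,z_n)$ with $f_n\in\mathcal H$ and $z_n\in K(f_n)$. Its fibre over $f$ is a compact, forward invariant subset of $K(f)$. This fibre contains $\overline{U_f}$, the zeros of $f$ and the critical points of $f$.

**Proposition 4.** *The function $\varphi_f^{-1}(z)$ extends to a continuous function $\pi_f(z)$ on $\mathcal K$. Each $\pi_f$ maps $U_f$ conformally onto $\mathbb D$, and maps the rest of its domain into $\mathbb T$.*

*Proof.* Let $f_n\to f$ with $f_n\in\mathcal H$. Write $\varphi_n=\varphi_{f_n}$ and $B_n=\Phi^{-1}(f_n)$. Along a subsequence, $\varphi_n\to\varphi$ in $\mathbb D$, and $B_n\to\hat B$ off a finite set $S\subset\mathbb T$.

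Each compact subset of $U_f$ eventually lies in $U_{f_n}$, and $\varphi(\mathbb D)\subset K(f)$. So $\varphi$ is a Riemann map of $U_f$. It conjugates $\hat B$ to $f$.

*Good points.* If $a\in\mathbb T$ is periodic under $\hat B$, the curve $\varphi([0,a))$ lands at a periodic point $z_a\in J(f)$. The proof is the same as for periodic external rays. Distinct radii land at distinct points, by the Riesz theorem and the fact that a Jordan curve in $K(f)$ bounds a disc in the Fatou set.

Call $a$ *good* if its orbit avoids $S$ and $z_a$ is repelling. Since $f$ has finitely many parabolic cycles, all but finitely many periodic points are good. In particular, good points are dense.

For good $a$, let $\ell_a$ be the arc from $0$ to $\infty$ formed by the image of the radius and the external ray landing at $z_a$. Let $a_n\to a$ be the corresponding periodic point of $B_n$, and define $\ell_{a,n}$ in the same way.

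*Claim: $\ell_{a,n}\to\ell_a$ uniformly.* Let $p$ be the period of $a$, and let $z_{a,n}$ be the continuation of $z_a$. Let $\sigma_n$ and $\tau_n$ be the inverse branches of $B_n^p$ and $f_n^p$ fixing $a_n$ and $z_{a,n}$. They contract uniformly on fixed discs about $a$ and $z_a$.

Fix $w\in[0,a)$ close to $a$. For large $n$, the path $\varphi_n([w,\sigma_n w])$ lies in the second disc. Lifting it repeatedly gives $\varphi_n(\sigma_n^kw)=\tau_n^k(\varphi_nw)$. As $k\to\infty$, this tends to $z_{a,n}$ uniformly in $n$.

The radius $[0,a_n)$ stays within bounded hyperbolic distance of the points $\sigma_n^kw$. By Koebe's theorem, $\varphi_n(\rho a_n)\to z_{a,n}$ as $\rho\to1$, uniformly in $n$. Stability of the external ray now proves the claim.

*Sectors.* For good $a\neq b$, let $\Sigma(a,b)$ be the closed sector between $\ell_a$ and $\ell_b$ over the arc $(a,b)$. Sectors over disjoint closed arcs meet only at $0$. By the claim,

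$$z_n\to z,\quad\varphi_n^{-1}(z_n)\to x\in(a,b)\quad\Longrightarrow\quad z\in\Sigma(a,b).\tag{4}$$

Likewise, the ray of angle $0$ lies in $\Sigma(a,b)$ whenever $1\in(a,b)$. Two Riemann maps differing by a nontrivial rotation cannot both have this property. So $\varphi$ depends only on $f$.

Now let $z_n\in K(f_n)$ tend to $z$. If $z\in U_f$, then $\varphi_n^{-1}(z_n)\to\varphi^{-1}(z)$. Otherwise every limit of $\varphi_n^{-1}(z_n)$ lies in $\mathbb T$, and (4) shows that it depends only on $(f,z)$. So the limit exists at every point of $\mathcal K$, and it defines a continuous extension. ∎

## 4. The homeomorphism statement and necessity

Let $D$ be regular and $f\in I(D)$. By Proposition 4, $\pi_f$ maps the zero divisor of $f(z)/z$ to $D$, and $\pi_ff\pi_f^{-1}=\zeta B$ on $\mathbb D$. Thus $f$ determines $D$ and $\zeta$, and $D$ depends continuously on $f$. Once the extension to type (R) exists, it is therefore a homeomorphism onto its image.

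For necessity, we find two points of $I(D)$ in each excluded case. The *radial sequence* for $D$ keeps the zeros of $B$ and puts the other zeros at $(1-1/n)q$, for $q\in S$, with multiplicity.

**(a) $1\in S$.** In the radial sequence, replace one zero $1-1/n$ by $1-e^{i\alpha}/n$, where $|\alpha|<\pi/2$. Its factor tends to $-e^{-2i\alpha}$, so $\zeta$ varies with $\alpha$. The limit $f$ determines $\zeta$. For regular $D$ we have just seen this, and for singular $D$ we have $\zeta=f'(0)$.

**(b) $S$ is not simple.** Let $m$ be the number of distinct zeros of $B$. A limit along the radial sequence has fewer than $m+\deg S$ distinct zeros. We find another limit with exactly that many.

If $D$ is singular, then $f_*\in I(D)$ by (2) and §5, and $f_*$ has $d$ distinct zeros.

If $D$ is regular, keep the zeros of $B$ and let the others tend to $S$ at mutual hyperbolic distance at least $1$. A fixed disc about each zero of the limit $f$ lies in $U_{f_n}$ for large $n$. If two distinct zeros merged, their hyperbolic distance would therefore tend to $0$. So none merge.

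**(c) $S$ is simple, $1\notin S$, and $B^l(q)=q'$ is a dynamical relation.** Take $l$ minimal among all relations, so that the intermediate points avoid $S$. By Lemma 2, each $f\in I(D)$ has a unique critical point $c$ with $\pi_f(c)=q$.

Along the radial sequence, $\delta_n$ is the same for all points of $S$. So all the degenerating factors tend to $1$ on $\{|z|\le|c_n|\}$. Hence $B_n^{l+1}(c_n)\to B^{l+1}(q)\in\mathbb T$, and the limit satisfies $f^{l+1}(c)\ne0$.

Now let the zero $a$ near $q'$ vary in the topological square

$$Q_n=\{\rho\xi:\ \xi\in A,\ \ n^{-1}\le1-\rho\le n^{-1/4}\},$$

where $A$ is a short closed arc centred at $q'$. By Lemma 2 and (3), uniformly in $a\in Q_n$,

$$B_n^l(c_n)\to q'\qquad\text{and}\qquad1-|B_n^l(c_n)|\asymp n^{-1/2}.$$

So for large $n$, the map $a\mapsto B_n^l(c_n)$ sends $Q_n$ continuously into itself. At a Brouwer fixed point, $B_n^{l+1}(c_n)=0$. These fixed points give a limit with $f^{l+1}(c)=0$.

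## 5. Type (S)

Let $B_n\to D$ of type (S), and let $f_n=\Phi(B_n)\to f$. Then $f'(0)=1$. We must show that $f=f_*$.

Any limit $\varphi$ of $\varphi_n=\varphi_{f_n}$ satisfies $f\circ\varphi=\varphi$, so $\varphi\equiv0$. The Dirichlet integrals of the $\varphi_n$ are the areas of the sets $K(f_n)$, so they are bounded. Therefore

$$\varphi_n\to0\quad\text{in }L^2(\mathbb T).\tag{5}$$

We show that each of the $d-1$ fixed rays of $f_n$ comes close to $0$, and then that each needs its own repelling direction. The objects below depend on $n$, but the constants $c,C$ do not.

### Setup

Put $\varepsilon=\sum_k(1-|a_k|^2)$ and $h(z)=1-B_n(z)/z$. Then $\operatorname{Re}h>0$ in $\mathbb D$. By (1), along a subsequence, $h/\varepsilon$ converges off $S$ to a convex combination $h_\infty$ of the functions

$$\frac{1-z}{(1-q)(1-\bar qz)},\qquad q\in S.$$

In particular $\operatorname{Re}h_\infty(0)=\frac12$, so $h_\infty$ has no zero in $\mathbb D$.

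The lift $\tilde B:\mathbb R\to\mathbb R$ of $B_n$ that fixes $0$ has derivative

$$\tilde B'(x)=1+\sum_k\frac{1-|a_k|^2}{|e^{ix}-a_k|^2}\ \ge\ 1+\frac\varepsilon4.\tag{6}$$

Each summand concentrates mass $2\pi$ at its own point of $S$.

Fix $j\in\{0,\dots,d-2\}$. Since $S$ is simple and $1\notin S$, there is an open interval on which $b=\tilde B-2\pi j$ tends to the identity. Fix $x_0$ in this interval with $h_\infty(e^{ix_0})\ne0$. Near $x_0$ we have $|b(x)-x|\asymp\varepsilon$. Assume $b(x_0)>x_0$, the other case being symmetric, and put $L=[x_0,b(x_0)]$.

Let $\theta=2\pi j/(d-1)$, and let $\psi_n$ be the inverse Böttcher map of $f_n$. Put $\chi(\omega)=\psi_n(e^{i(\theta+\omega)})$ for $\operatorname{Im}\omega\le0$. Then $\chi$ maps the negative imaginary axis onto the fixed ray of angle $\theta$.

Write $\varphi_n(e^{ix})=\chi(t(x))$, where $t$ is an increasing homeomorphism of $\mathbb R$ with $t(0)=-\theta$. Then

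$$t(x+2\pi)=t(x)+2\pi,\qquad t\circ b=d\cdot t,\qquad\chi(d\,\omega)=f_n(\chi(\omega)).$$

Thus $t(L)=[t_0,d\,t_0]$ for some $t_0>0$.

Take $N=\lfloor c/\varepsilon\rfloor$, with $c$ so small that the consecutive intervals $L,\dots,b^N(L)$ stay near $x_0$. Then $d^Nt_0<2\pi$. Let $\nu$ be the image under $t$ of normalized length on $L$.

### Step 1: an energy bound

We claim that

$$\iint\log^+\frac{t_0}{|s-s'|}\,d\nu(s)\,d\nu(s')\le CN.\tag{7}$$

Define $\kappa(z)=z+\cdots$ on $\mathbb D$ by $z\kappa'/\kappa=h(0)/h$. After multiplication by a unimodular constant, this quotient has positive real part. So $\kappa$ is spirallike, hence univalent by Špaček's theorem [Du, §2.7]. By Koebe's theorem, $|\kappa(z)|\ge|z|/4$.

Let $z_0=(1-A\varepsilon)e^{ix_0}$, where $A$ is a large constant, and let $z_k=B_n^k(z_0)$. Since $h(0)/h$ converges near the segment $[0,e^{ix_0}]$, we have $|\kappa(z_0)|\le C$.

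The hyperbolic distance from $z_0$ to $z_1$ is $O(1/A)$. By the Schwarz lemma, so is the distance from $z_k$ to $z_{k+1}=z_k-z_kh(z_k)$. The Schwarz lemma applied to $h$ then gives $zh(z)=(1+O(1/A))\,z_kh(z_k)$ on $[z_k,z_{k+1}]$, as long as $|z_k|\ge\frac12$. For such $k$,

$$\log\left|\frac{\kappa(z_{k+1})}{\kappa(z_k)}\right|=\operatorname{Re}\int_{z_k}^{z_{k+1}}\frac{h(0)\,dz}{zh(z)}=-\operatorname{Re}h(0)+O(\varepsilon/A)\le-\frac\varepsilon4.$$

Hence $|z_k|<\frac12$ for some $k\le CN$. For this $k$ and all $x\in L$, Julia's inequality gives

$$(b^k)'(x)\ge\frac{(1-|z_k|)^2}{1-|z_k|^2}\cdot\frac{1-|z_0|^2}{|e^{ix}-z_0|^2}\ge\frac c\varepsilon.$$

Combine this with (6). For distinct $x,y\in L$, we get $|b^m x-b^my|\ge2\pi$ for some

$$m\le CN\Big(1+\log^+\frac\varepsilon{|x-y|}\Big).$$

Then $|t(x)-t(y)|\ge2\pi d^{-m}$. Taking logarithms and averaging over $L\times L$ proves (7).

### Step 2: the fixed rays approach 0

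*For every $r>0$, the ray of angle $\theta$ meets $\mathbb D_r$ for all large $n$.*

Let $Q=\{t_0\le|\omega|\le d\,t_0,\ -\pi/2\le\arg\omega\le0\}$. Suppose $w$ is continuous on $Q$, has finite Dirichlet integral, and vanishes on the vertical side of $Q$. Then

$$\Big(\int w\,d\nu\Big)^2\le CN\int_Q|\nabla w|^2.\tag{8}$$

To see this, rescale so that $t_0=1$. By Poincaré's inequality and reflection, $w$ extends, with comparable Dirichlet integral, to a function compactly supported in a fixed disc. Pair it with the Green potential of $\nu$ in that disc, and apply Cauchy–Schwarz and (7).

Suppose now that the ray avoids $\mathbb D_r$ for infinitely many $n$, and fix $\eta>0$. Let $u(z)=u_0(z/s)$, where $s<r$ and $u_0$ is a fixed smooth function, supported in $\mathbb D$ and equal to $1$ near $0$.

By the flower theorem, the parabolic basin of $0$ for $f$ has density $1$ at $0$. So for small $s$ there is a compact set $E$ in this basin with

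$$\int_{\mathbb C\setminus E}|\nabla u|^2<\eta.$$

There is $k_0$ such that $f^k(E)\cap E=\emptyset$ for all $k\ge k_0$. For any fixed $k_1$ and all large $n$, the same holds for $f_n$ and $k_0\le k\le k_1$. Hence an $f_n$-orbit of length $N$ visits $E$ only $o(N)$ times, uniformly in the orbit.

Define

$$w(\omega)=\frac1N\sum_{k=0}^{N-1}u\big(\chi(d^k\omega)\big).$$

This function vanishes on the vertical side of $Q$. Since $b'\ge1$ and $N|L|\asymp1$, (5) gives

$$\Big|1-\int w\,d\nu\Big|\le\frac1{N|L|}\int_0^{2\pi}|1-u(\varphi_n(e^{ix}))|\,dx\longrightarrow0.$$

The $N$ maps $\omega\mapsto\chi(d^k\omega)=f_n^k(\chi(\omega))$ are univalent in the interior of $Q$ and have disjoint images there. Split the sum for $\nabla w$ according to whether $\chi(d^k\omega)\in E$, and apply Cauchy–Schwarz to each part. This gives

$$N\int_Q|\nabla w|^2\le o(1)\int_E|\nabla u|^2+2\int_{\mathbb C\setminus E}|\nabla u|^2\le2\eta+o(1).$$

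For small $\eta$, this contradicts (8).

### Step 3: counting repelling directions

Write $f(z)=z+az^{m+1}+\cdots$ with $a\ne0$. If $m=d-1$, then $f=f_*$. Suppose instead that $m<d-1$.

Fix a small $r$ and a large $n$. Then $f_n$ is injective on $\mathbb D_{2d^4r}$, and the set $\{|z|=r,\ |f_n(z)|>r\}$ consists of $m$ arcs. Follow a fixed ray in from infinity. By Step 2 it reaches $|z|=r$, and by invariance it first does so in one of these $m$ arcs.

Stop each fixed ray when it first reaches $|z|=r/(2d^4)$. Two of the stopped rays, $R$ and $R'$, meet the same arc. Choose a subarc $\gamma$ that joins them and whose interior avoids both.

The arc $\gamma$ and the parts of $R,R'$ between $\gamma$ and infinity form a simple curve $\ell$. Let $W$ be the side of $\ell$ containing $0$, and let $\Sigma$ be the other side. The remaining parts of $R,R'$ lie in $W$, because they reach a closed disc about $0$ that is disjoint from $\ell$.

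*The map $f_n$ sends the interior of $\gamma$ into $\Sigma$.* The map $\chi$ omits $0$ and is univalent on vertical strips of width $2\pi$. By Koebe's theorem, $|z|$ therefore changes by a factor of at most $d^4$ along any fundamental segment of a fixed ray near $K(f_n)$.

Suppose $z\in\gamma$ and $f_n(z)\in R\cup R'$. The preimage of $f_n(z)$ along that ray lies in $\mathbb D_{2d^4r}$, so it equals $z$. It also comes before the stopping point. Hence $z$ is an endpoint of $\gamma$.

Since $|f_n|>r$ on $\gamma$, it follows that the image of the interior of $\gamma$ avoids $\ell$. This image leaves $R$ on the same side as $\gamma$ does, so it lies in $\Sigma$, as asserted.

Thus $f_n(\partial\Sigma)$ avoids $W$, whereas $f_n(\Sigma)$ meets $W$ near infinity. Hence $f_n(\Sigma)\supset W$, and $\Sigma$ contains a zero of $f_n$. So $U_{f_n}$ meets $\ell$.

Take $\xi\in\mathbb D$ of least modulus with $\varphi_n(\xi)\in\ell$. This point lies in the interior of $\gamma$, so $f_n(\varphi_n(\xi))\in\Sigma$. But $f_n(\varphi_n(\xi))=\varphi_n(B_n\xi)$ and $|B_n\xi|<|\xi|$, so the same point lies in $W$. This contradiction proves that $f=f_*$. ∎

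## 6. Type (R)

### 6.1. Two tools

We need the following kind of *box mapping* $F:\mathcal U\to V$.

- $V$ is a finite union of Jordan domains with disjoint closures.
- $\mathcal U$ is a union of Jordan domains with disjoint closures, each compactly contained in $V$.
- $F$ is holomorphic and maps each component of $\mathcal U$ properly onto a component of $V$.
- $F$ has finitely many critical points, at least one, and they all lie in the non-escaping set $K(F)$.

*Pieces* of depth $k$ are the components of $F^{-k}(V)$. Choose a base point on each component of $\partial V$. Join each preimage of a base point to a base point by a simple curve in $\overline V\setminus\mathcal U$. Concatenating successive lifts of these curves leads to the boundary of any given piece. The sequence of curves used is an *itinerary* of that piece.

**Theorem 5** (Kozlovski–van Strien [KvS], in the form of [CDKvS, Theorem 6.1]). *Assume the following.*

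1. *No iterate $F^s:P'\to P$ between pieces $P'\Subset P$ has a non-escaping critical point.*
2. *The moduli of the annuli between the components of $\mathcal U$ and $\partial V$ are bounded below by a positive constant.*
3. *Almost every point of $K(F)$ enters any given finite union of pieces that contains the critical points.*

*Then $F$ has no invariant line field on its Julia set.*

*Let $\tilde F:\tilde{\mathcal U}\to\tilde V$ be another such map. Let $H$ be a quasiconformal map of the plane that matches the domains, ranges and critical points, and satisfies $\tilde FH=HF$ on the boundary of each component of $\mathcal U$. Use the $H$-images of the chosen curves for $\tilde F$. Suppose that, for all critical points $c$ and all $k$, the pieces of each depth containing $F^k(c)$ and $\tilde F^k(Hc)$ have the same itineraries. Then $F$ and $\tilde F$ are conjugate by a quasiconformal map equal to $H$ on $V\setminus\mathcal U$.*

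In the terminology of [CDKvS], condition 1 gives non-renormalizability, and conditions 2 and 3 give dynamical naturality.

We also use the standard **gluing lemma**. Let $H$ be quasiconformal on the sphere, and let $W_i$ be disjoint simply connected hyperbolic domains. Let $h_i:W_i\to H(W_i)$ be uniformly quasiconformal maps that agree with $H$ on prime ends. Then replacing $H$ by $h_i$ on each $W_i$ gives a quasiconformal homeomorphism. Indeed, $H^{-1}h_i$ moves points a bounded hyperbolic distance. So the new map is a homeomorphism, and Rickman's lemma [DH, Lemma 2] applies.

### 6.2. A puzzle

Let $D=(B,S)$ be of type (R). Put $I=I(D)$ and fix $f\in I$. By Lemma 2, (3) and Proposition 4, the critical points of any $g\in I$ outside $U_g$ are simple points $c_q$, one for each $q\in S$, and

$$\pi_g(g^k(c_q))=B^k(q)\qquad(k\ge0).\tag{9}$$

Let $S_0$ be the set of periodic points in $S$, and let $S_1=S\setminus S_0$. The orbit of each $q\in S_1$ has a subsequential limit $y_q$ outside the cycles of $S_0$. Otherwise it would land on one of these repelling cycles, giving a dynamical relation. Put

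$$Y_1=S_1\cup\{y_q:q\in S_1\},\qquad Y=Y_1\cup S_0.$$

Choose a cycle $O$ of good points for $f$ that avoids the orbits of $Y$. Put $Z=\bigcup_kB^{-k}(O)$.

**Lemma 6.** *There are arbitrarily short open arcs $A_y\ni y$, for $y\in Y$, with disjoint closures and endpoints in $Z$, such that no positive iterate of an endpoint lies in any $\overline{A_y}$.*

*Proof.* Add two homoclinic orbits to $O$. This gives a compact invariant set $\Lambda\subset Z$ that accumulates on each point of $O$ from both sides.

Start with the components of $\mathbb T\setminus B^{-m}(O)$ that meet $Y$. For large $m$ they are short, and their closures avoid each other and $\Lambda$. The orbits of their endpoints avoid the open arcs.

Treat the endpoints in increasing order of the time they take to reach $O$. When the turn of an endpoint $a$ comes, its positive iterates avoid the current closed arcs. Move $a$ slightly inward, to a point whose orbit shadows that of $a$ until it falls into $\Lambda$. The positive iterates of the new endpoint also avoid the closed arcs. Later moves preserve this, since the arcs only shrink. ∎

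Take the arcs so short that they meet the cycles of $S_0$ only in $S_0$. Let $Z_0$ be the finite set consisting of $B^{-1}(O)$ and the orbits of the endpoints.

Choose $r<1$ so that $\mathbb D_r$ contains the critical points of $B|_{\mathbb D}$, and put $\Delta=\pi_f^{-1}(\mathbb D_r)$. Pulling back a foliation of a fundamental annulus gives disjoint internal rays $\gamma_a$ from $\partial\mathbb D_r$ to the points $a\in\mathbb T$, with $B(\gamma_a)\setminus\mathbb D_r=\gamma_{B(a)}$.

For $a\in Z_0$, the corresponding curve in $U_f$ lands at a point $z_a$ with $\pi_f(z_a)=a$. The orbit of $z_a$ falls on a repelling cycle, and by (9) it contains no critical point. So exactly one external ray lands at $z_a$.

Let $G$ be the Green function of $K(f)$. Let $\Gamma$ be the union of these closed internal and external rays with $\partial\Delta$ and $\{G=1\}$. Put

$$T=\Gamma\cup\Delta\cup\{G\ge1\}.$$

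The components of $\mathbb C\setminus T$ correspond to the arcs of $\mathbb T\setminus Z_0$. By (4), each component contains the $\pi_f$-preimage of its arc. Here we use that replacing radii by internal rays changes a sector only inside $U_f$.

Let $V_y$ be the component over $A_y$, and put $V=\bigcup_{y\in Y_1}V_y$. By Lemma 6,

$$f(T)\subset T,\qquad f(T)\cap\overline{V_y}=\emptyset\quad(y\in Y).\tag{10}$$

The graph $\Gamma$ moves holomorphically as $g$ ranges over a small ball $\mathcal N$ about $f$. To define the motion, keep $\partial\Delta$ fixed and use Böttcher coordinates in the basin of infinity. For the internal rays, pull back a motion of the fundamental annulus. This motion preserves every relation $g^j(z)=z'$ between points of $\Gamma$, and (10) persists. We keep the same names for the moved sets, and shrink $\mathcal N$ finitely many times below.

Let $g\in I\cap\mathcal N$ and $a\in O$. The point $\pi_g(z_a)$ is fixed by the same iterate of $B$ as $a$, and it is close to $a$ by Proposition 4. So

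$$\pi_g(z_a)=a\qquad(a\in O).\tag{11}$$

By (9) and (11), *no critical orbit of a map $g\in I\cap\mathcal N$ meets $\Gamma$.*

### 6.3. Periodic points of $S$ give parabolic cycles

Let $q\in S_0$ have period $p$. For $g\in\mathcal N$, let $V_q'$ be the component of $g^{-p}(V_q)$ containing $c_q$. Its intermediate images lie in components of $\mathbb C\setminus T$ other than the $V_y$, so they contain no critical point. By (10), the map $g^p:V_q'\to V_q$ is quadratic-like.

Suppose $g\in I\cap\mathcal N$, say $g=\lim\Phi(B_n)$ with $B_n\to D$. Proposition 4 gives $\pi_g^{-1}(q)\subset V_q$.

Fix $k$, and consider the images of the segments $[c_n,B_n^{kp}(c_n)]$ under the Riemann maps. A Hausdorff limit of these is a continuum containing $c_q$ and $g^{kp}(c_q)$. By (3), $g^p$ maps it into $\pi_g^{-1}(q)$. Hence it lies in $V_q'$. So $c_q$ never escapes, and the quadratic-like map has connected Julia set.

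This map has a fixed point of multiplier $1$. Otherwise, by Lemma 3, it would have two repelling fixed points, each the end of an invariant curve outside its filled Julia set. A quadratic polynomial with connected Julia set has only one such fixed point, the landing point of its fixed ray.

Let $\mathcal M$ be the set of $g\in\mathcal N$ for which all these quadratic-like maps have a double fixed point. It is an analytic subset of $\mathcal N$, defined by the vanishing of discriminants. We have shown that $I\cap\mathcal N\subset\mathcal M$.

For $g\in\mathcal M$ and $q\in S_0$, the hybrid class is $z^2+\frac14$. So $c_q$ is attracted to a parabolic cycle, and the closure of its orbit avoids $T\cup\overline V$.

### 6.4. The box mapping

Assume from now on that $I$ is not a point. Then $I\cap\mathcal N$ contains a nondegenerate continuum $I'\ni f$.

Along $I'$, no critical orbit meets $\Gamma$. So each graph $g^{-k}(\Gamma)$ moves continuously with $g$, and the critical orbits never cross it. Since $I'$ is connected, two things follow for all $g\in I'$.

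- **(A)** The point $g^k(c_q)$ lies in the component of $\mathbb C\setminus T$ over the arc containing $B^k(q)$.
- **(B)** Let $P$ be the component of $g^{-j}(V)$ containing $g^k(c_q)$, when there is one. The set of Böttcher coordinates of $\partial P\setminus K(g)$ does not depend on $g$.

By (A) and the choice of $y_q$, each $c_q$ with $q\in S_1$ returns to $V$ infinitely often. By (10), the first return map $F_g:\mathcal U\to V$ is a box mapping with exactly these critical points. We check the three conditions of Theorem 5.

*Condition 1.* If it fails, then (A) gives $q\in S_1$ and $s\ge1$ such that $B^i(q)$ and $B^{i+s}(q)$ lie in the same arc of $\mathbb T\setminus Z_0$ for all $i$. Since $B$ is expanding and $Z_0\supset B^{-1}(O)$, this forces $B^s(q)=q$, a contradiction.

It follows that deep pieces around a cycle of $F_g$ contain no critical point. By the Schwarz lemma, every such cycle is repelling. By Lemma 3 and Sullivan's theorem, every Fatou orbit of $g$ tends to $0$, to $\infty$ or to a parabolic cycle. None of these meets $\overline V$. Hence $K(F_g)\subset J(g)$, and in particular $c_q\in J(g)$ for $q\in S_1$.

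*Condition 2.* Enlarge the components of $V$ slightly, still avoiding $g(T)$ and the parabolic critical orbits. Pullbacks of the enlarged discs avoid $T$. So a pullback along a first return lies in $V$ and has degree at most $2$. This bounds the moduli from below.

*Condition 3.* Let $W$ be a finite union of pieces containing the critical points of $F_g$. We show that *almost every point of $J(g)$ enters $W$*.

Let $C$ be the closure of the forward orbits of $\partial W$ and of the critical points in the Fatou set. Then $C\cap J(g)$ is finite. Suppose that $z\in J(g)$ is not preperiodic and never enters $W$. All cycles in $J(g)$ are repelling or parabolic, so the orbit of $z$ accumulates at a point outside $C$.

Take a small disc about that point. Its pullbacks along the orbit of $z$ avoid $\partial W$, hence avoid $W$, and are therefore univalent. The disc meets the basin of infinity. By Koebe's theorem, $z$ is not a density point of $J(g)$. This proves the assertion.

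Taking $W=V$, we see that almost every point of $J(g)$ lands in $K(F_g)$. By Theorem 5, $g$ has no invariant line field on $J(g)$.

If $S_1$ is empty, so is $V$. The same density argument then shows that $J(g)$ has zero area, and Theorem 5 is needed neither here nor below.

### 6.5. A quasiconformal conjugacy on the Julia set

For $g\in\mathcal M$, put

$$\mathcal E_g=\bigcup_{k\ge1}g^{-k}(V),\qquad X_g=\bigcup_{k\ge0}g^{-k}(\Gamma)\setminus\mathcal E_g.$$

The set $X_g$ contains $\Gamma$ and the boundary of every component of $\mathcal E_g$. It contains no critical point. Indeed, $c_q\in\mathcal E_g$ for $q\in S_1$, and the other critical orbits avoid $\Gamma$.

Consequently, over any holomorphic disc in $\mathcal M$, the motion of $\Gamma$ lifts to a holomorphic motion of $X_g$. Each point is continued by the implicit function theorem. The motion of $\Gamma$ preserves orbit relations, so continued points cannot collide and their orbits cannot cross $\partial V$. We add the critical points $c_q$ to this motion.

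Fix $g\in I'$. The maps $f$ and $g$ lie in the same component of the analytic set $\mathcal M$, so a finite chain of holomorphic discs joins them. By Słodkowski's theorem [S], a holomorphic motion over a disc extends to a motion of the plane by quasiconformal maps.

We obtain a quasiconformal map $H$ that carries $X_f$, $V$, $\mathcal E_f$ and the points $c_q$ to the corresponding objects for $g$. It satisfies $Hf=gH$ on $X_f\cap f^{-1}(X_f)$.

Take an upper corner of each component of $V$ as its base point. Join each preimage of a base point to $\{G=1\}$ along its external ray, and then follow $\{G=1\}$ to a base point. These curves, and their rays up to infinity, lie in $X_f$. The motion preserves their Böttcher coordinates, so $H$ does too. By (B), the itinerary hypothesis of Theorem 5 holds.

On $V$, replace $H$ by the conjugacy that Theorem 5 provides. Each component of $\mathcal E_f$ outside $V$ is mapped conformally onto a component of $V$ by the first entry map. There, replace $H$ by the lift of the conjugacy. Boundary values do not change, so the new $H$ is quasiconformal by the gluing lemma.

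Now $Hf=gH$ also holds on $\mathcal E_f$. The backward orbit of the cycle $\{z_a:a\in O\}$ lies in $X_f\cup\mathcal E_f$, and likewise for $g$. So $H$ conjugates these two backward orbits. Taking closures,

$$H(J(f))=J(g),\qquad Hf=gH\ \text{ on }J(f).$$

### 6.6. Conclusion

The map $H$ also conjugates the actions on Fatou components and on their prime ends. For the basin of infinity, this holds because each repelling periodic point has only one access. For bounded components, recall that a Jordan curve in $K(g)$ bounds a disc in the Fatou set. So two bounded components cannot share two accessible boundary points, and a boundary point has at most one access from each.

On each Fatou component, $H$ agrees on prime ends with a conformal map, as follows.

- **The basin of infinity.** In Böttcher coordinates, the circle map induced by $H$ commutes with $z^d$. It is therefore a rotation.
- **The component $U_f$.** In the coordinates $\pi_f$ and $\pi_g$, the induced circle map commutes with $B$. By (11) it fixes $O$ pointwise. It preserves cyclic order, so it fixes all preimages of $O$ and is the identity.
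- **The component containing $c_q$, for $q\in S_0$.** By §6.3, the return maps of $f$ and $g$ are conformally conjugate. On prime ends they are conjugate to angle doubling, which has no nontrivial orientation-preserving self-conjugacy.
- **Every other component** is mapped conformally onto one of these by an iterate, and we lift.

Glue in these conformal maps. The result is a quasiconformal conjugacy from $f$ to $g$ that fixes $0$ and is conformal on the Fatou set. Since $J(f)$ carries no invariant line field, the conjugacy is linear.

Both polynomials are monic, so there are at most $d-1$ possibilities for $g$. But $g$ was an arbitrary point of the nondegenerate continuum $I'$. This contradiction shows that $I(D)$ is a point. Together with §§4 and 5, it proves Theorem 1. ∎
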